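# The Exact Capacity Ceilings of Massive MIMO Systems with Non-Ideal Hardware

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnson, Hoydis, Kountouris, and Debbah showed that hardware impairments keep the capacities of a massive MIMO link bounded as the number of base station (BS) antennas grows. Their upper and lower bounds do not meet in general, and their lower bounds deteriorate under pilot contamination. This paper determines the exact uplink and downlink limits. Each limit is the capacity of a single-antenna Gaussian block channel with an uncertain phase, and it depends only on the frame structure and on the hardware of the user equipment (UE). In the original distortion model, any positive level of BS receiver distortion makes the limits independent of pilot contamination, whatever the strengths and covariance matrices of the interfering users. The distortion makes the received signal non-Gaussian, so nonlinear processing can separate users that an ideal receiver cannot. When the distortion is driven by the total received power, distinct path losses suffice, and the capacity regions of a non-cooperative network converge to cubes. We also evaluate the limits up to an error that vanishes with the UE distortion, uniformly in the block length.

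## I. Introduction

Large antenna arrays are affordable only if they tolerate imperfect components. The basic analysis of this issue is [1], where the residual impairments are modeled as additive Gaussian distortion whose variance is a fraction $\kappa$ of the signal power. With $N$ BS antennas, [1, Corollaries 2–5] show that the capacity per data symbol is asymptotically at most $\ln(1+1/\kappa^{\rm UE})$, and give lower bounds based on maximum ratio processing. The bounds do not meet when the UE transmitter is imperfect. The lower bounds also lose a further term under pilot contamination [2], which is shown to be negligible only when it is much weaker than the UE distortion [1, Corollary 8].

Later work added phase drifts and hardware scaling laws [3], multi-cell rate expressions [4, Ch. 6], and correlated distortion [5]. These works study achievable rates with linear processing. Nonlinear channel estimators for impaired hardware were proposed in [6]. With ideal hardware, pilot contamination can be removed if the covariance matrices are asymptotically linearly independent [7], [8], or by subspace methods if the coherence period also grows large [9]. To our knowledge, the capacity limit in the model of [1] has remained unknown, even without interference.

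This paper determines that limit. Section II defines the model. Section III gives upper bounds for every $N$ and proves that they are attained as $N\to\infty$, under arbitrary pilot contamination. It also shows that the loss relative to the upper bound of [1] is about $\frac12\ln(1+m/b)$ per coherence period, where $m$ is the number of data symbols and $b$ is the effective number of pilots. Section IV shows that the same limits are attained throughout the power and hardware scaling ranges of [1]. Section V treats networks and users that cannot be separated, and Section VI concludes.

The limiting channel is a version of the block phase-noise channel, studied without pilots in [10]–[12]. The null-steering step in case (B) below uses the idea of [7], [8]. Separating non-Gaussian sources through the logarithm of the characteristic function is known from blind source separation [13]. In our setting the channels are Gaussian, and the non-Gaussianity comes from the receiver hardware.

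**Notation:** Mutual information $\mathcal I$ and differential entropy $\mathsf h$ are in nats, and $\mathrm j=\sqrt{-1}$. The spectral and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$. Random variables converge in probability unless otherwise stated, and $O_P$, $o_P$ are the corresponding order symbols. The letter $c$ denotes constants that may change between occurrences.

## II. Channel and System Model

A BS with $N$ antennas serves the single-antenna UE $0$ in the presence of $K\ge0$ co-users. The channels $\mathbf h_l\sim\mathcal{CN}(\mathbf 0,\mathbf R_l)$, $l=0,\dots,K$, are independent and are redrawn in every coherence period of $T$ channel uses. As in [1], $\|\mathbf R_l\|_2=O(1)$ and $\liminf_N \operatorname{tr}(\mathbf R_0)/N>0$. We write $r_{li}=[\mathbf R_l]_{ii}$. The statistics are known, but the realizations are not.

A period consists of $B_U\ge1$ uplink (UL) pilots, $m_U\ge1$ UL data symbols, $B_D\ge0$ downlink (DL) pilots, and $m_D\ge1$ DL data symbols. These numbers, $K$, and the UE impairment levels $\kappa_{\rm t}^{\rm UE},\kappa_{\rm r}^{\rm UE}>0$ are fixed. The transmit powers and the BS impairment levels $\kappa_{\rm t}^{\rm BS},\kappa_{\rm r}^{\rm BS}\geq0$ may depend on $N$. All signals are normalized by the transmit power.

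### A. Uplink System Model

UE $0$ emits the vector
$$\mathbf x_0=(\boldsymbol\phi,\mathbf d)+\boldsymbol\eta,\qquad \boldsymbol\eta\sim\mathcal{CN}(\mathbf 0,\kappa_{\rm t}^{\rm UE}\mathbf I).$$
The pilot $\boldsymbol\phi\in\mathbb C^{B_U}$ has unit-modulus entries, and the data $\mathbf d\in\mathbb C^{m_U}$ satisfy $\mathbb E|d_t|^2\le1$. In channel use $t$, the BS receives
$$\mathbf z_t=\sum_{l=0}^K x_{lt}\mathbf h_l+\boldsymbol\eta_t^{\rm BS}+\boldsymbol\nu_t. \tag{1}$$
Here $\boldsymbol\nu_t\sim\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma)$ contains noise and Gaussian background interference. Given the channels,
$$\boldsymbol\eta^{\rm BS}_t\sim\mathcal{CN}\big(\mathbf 0,\kappa_{\rm r}^{\rm BS}\operatorname{diag}(P_1,\dots,P_N)\big),\qquad P_i=\sum_{l=0}^K\gamma_l|h_{li}|^2, \tag{2}$$
where $\gamma_0=1$ and the $\gamma_l\in[0,1]$ are fixed. The model of [1] has $\gamma_l=0$ for $l\geq1$. The choice $\gamma_l=1$ makes the distortion proportional to the total received power, as in [4]. All noise and distortion terms are conditionally independent of each other and over time.

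The co-user signals $\mathbf x_1,\dots,\mathbf x_K$ have an arbitrary joint distribution that does not depend on $N$, and they are independent of $\mathbf d$, $\boldsymbol\eta$, the channels, and the noises. In particular, all co-users may repeat the pilot $\boldsymbol\phi$. This is the interference model of [1, Sec. VI].

Let $\mathbf Z$ collect all the $\mathbf z_t$, and let $\mathbf Z_p$ be its pilot part. The UL capacity is
$$C^{\rm UL}=\tfrac1T\sup\mathcal I(\mathbf d;\mathbf Z).$$
We will use the pilot direction and the pilot actually emitted along it:
$$\mathbf u=(\boldsymbol\phi,\mathbf 0)/\sqrt{B_U},\qquad \xi=\mathbf u^H\mathbf x_0\sim\mathcal{CN}(\sqrt{B_U},\kappa_{\rm t}^{\rm UE}).$$

### B. Downlink System Model

The DL data are represented by a variable $U$ that is independent of the channels and the UL signals. The BS sends $\mathbf s_t\in\mathbb C^N$, which is a function of $\mathbf Z_p$ in the pilot slots and of $(U,\mathbf Z_p)$ in the data slots. The matrix $\mathbf W_t=\mathbb E\{\mathbf s_t\mathbf s_t^H|\mathbf Z_p\}$ satisfies $\operatorname{tr}\mathbf W_t\le1$. The UE receives
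$$y_t=\mathbf h_0^T(\mathbf s_t+\boldsymbol\eta_t')+\eta''_t+n_t. \tag{3}$$
The distortions are conditionally independent, with
$$\boldsymbol\eta'_t\sim\mathcal{CN}\big(\mathbf 0,\kappa_{\rm t}^{\rm BS}\operatorname{diag}(\mathbf W_t)\big),\qquad \eta''_t\sim\mathcal{CN}\big(0,\kappa_{\rm r}^{\rm UE}\,\mathbf h_0^T\mathbf W_t\mathbf h_0^*\big).$$
The noise and interference $n_t$ is independent of everything else and has $\mathbb E|n_t|^2\le\sigma^2$. DL interference that depends on the contaminated pilots is treated in Section V. The DL capacity is
$$C^{\rm DL}=\tfrac1T\sup\mathcal I(U;\mathbf y),$$
where the supremum is over $U$ and the transmit maps. This is Shannon's formula for a transmitter with causal side information [14].

The capacity definitions in [1] leave the channel knowledge unspecified. Here each terminal knows what it receives in the respective direction, and the BS also uses the UL pilots for DL transmission. The quality of the two directions is summarized by
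$$\alpha=1+\kappa_{\rm r}^{\rm BS}+\|\boldsymbol\Sigma\|_2,\qquad \beta=1+\kappa_{\rm t}^{\rm BS}+\sigma^2 .$$

## III. Downlink and Uplink Capacity Limits

### A. Upper Bounds on the Capacities

The array cannot distinguish a common rotation of $\mathbf h_0$ from a rotation of the emitted signal. Its only phase reference is the pilot, which the UE has distorted. This leads to the following channel.

**Definition 1.** Let $\theta$ be uniform on $[0,2\pi)$, and let $w_1,w_2\in\mathbb C$ and $\mathbf w\in\mathbb C^m$ be independent standard complex Gaussian noises. Set
$$V_1=\sqrt{a_1}e^{\mathrm j\theta}+w_1,\qquad V_2=\sqrt{a_2}e^{\mathrm j\theta}+w_2,\qquad \mathbf Y=e^{\mathrm j\theta}\mathbf X+\mathbf w .$$
Define
$$\mathcal C(m,\rho,a_1,a_2)=\sup\mathcal I(\mathbf X;V_2,\mathbf Y\,|\,V_1),$$
where $\mathbf X$ is drawn from a law that may depend on $V_1$ and satisfies $\mathbb E\{|X_t|^2|V_1\}\le\rho$. The *ceilings* are
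$$\bar C^{\rm UL}=\frac1T\,\mathcal C\Big(m_U,\frac1{\kappa_{\rm t}^{\rm UE}},0,\frac{B_U}{\kappa_{\rm t}^{\rm UE}}\Big),\qquad
\bar C^{\rm DL}=\frac1T\,\mathcal C\Big(m_D,\frac1{\kappa_{\rm r}^{\rm UE}},\frac{B_U}{\kappa_{\rm t}^{\rm UE}},\frac{B_D}{\kappa_{\rm r}^{\rm UE}}\Big).$$

**Theorem 1.** For every $N$ and all values of the other parameters, $C^{\rm UL}\le\bar C^{\rm UL}$ and $C^{\rm DL}\le\bar C^{\rm DL}$.

*Proof:* See Appendix C-A. ∎

### B. Matching Lower Bounds

Let $\mathcal U_\parallel$ be the set of co-users for which $\mathbf u^H\mathbf x_l$ is not almost surely zero. These are the users that contaminate the pilot. Either of two conditions allows the BS to remove them.

**(A)** $\alpha=O(\kappa_{\rm r}^{\rm BS})$, and there is an $\epsilon>0$ such that, for all large $N$, at least $\epsilon N$ antennas $i$ satisfy
$$r_{0i}\ge\epsilon\quad\text{and}\quad|\gamma_lr_{li}-r_{0i}|\ge\epsilon\quad\text{for } l=1,\dots,K.$$

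**(B)** $\displaystyle\liminf_N\frac1N\min_{c_l\in\mathbb R}\Big\|\mathbf R_0-\sum_{l\in\mathcal U_\parallel}c_l\mathbf R_l\Big\|_F^2>0.$

Condition (B) is the linear independence condition of [7]. It holds when $\mathcal U_\parallel$ is empty, because $\|\mathbf R_0\|_F^2\geq(\operatorname{tr}\mathbf R_0)^2/N$. The following is our main result.

**Theorem 2.** Suppose that $\alpha=o(\sqrt N)$ and that (A) or (B) holds. Then
$$\lim_{N\to\infty}C^{\rm UL}=\bar C^{\rm UL}.$$
If also $\alpha\beta=o(N)$, then
$$\lim_{N\to\infty}C^{\rm DL}=\bar C^{\rm DL}.$$

*Proof:* See Appendix C-B. ∎

In the model of [1], no condition on the co-users remains.

**Corollary 1.** Let $\gamma_l=0$ for $l\ge1$. Fix the impairment levels with $\kappa_{\rm r}^{\rm BS}>0$, and let $\|\boldsymbol\Sigma\|_2=O(1)$ and $\sigma^2=o(N)$. Then both limits in Theorem 2 hold, for any number of co-users with any covariance matrices and any signals.

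*Proof:* We have $r_{0i}\le\|\mathbf R_0\|_2=O(1)$, while $\sum_i r_{0i}$ grows linearly in $N$. A positive fraction of the $r_{0i}$ therefore exceeds some $\epsilon>0$, and (A) holds. ∎

The corollary covers, for example, uncorrelated fading with co-users that share the pilot and are stronger than UE $0$. It also shows that the limits do not depend on the positive value of $\kappa_{\rm r}^{\rm BS}$ or on $\kappa_{\rm t}^{\rm BS}$. For general UE hardware, [1] supported the insensitivity to BS hardware numerically.

**Remark 1 (Why distortion helps).** Because of (2), the samples at an antenna are not Gaussian given the transmitted signals. In their log-characteristic function, user $l$ has the weight $r_{li}/(1+s\gamma_lr_{li})$, where $s$ is proportional to the squared argument. Under (A), the weight of UE $0$ has a pole that no other weight has. A linear combination over a few values of $s$ then isolates UE $0$.

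**Remark 2 (Side information in the DL).** The BS learns $|\xi|$, which measures the reliability of its phase reference. Definition 1 gives this number to the UE as well. No rate is lost in conveying it, because the BS can spend its surplus array gain on encoding $|\xi|$ in the power level.

### C. Size of the Ceilings

For $b>0$, define
$$\Delta(m,b)=\max_{\lambda>0}\left\{m(1-\lambda)-\ln\int_0^\infty\frac{x^{m-1}e^{-\lambda x}}{(m-1)!\sqrt{1+x/b}}\,dx\right\}. \tag{4}$$

**Theorem 3.** Write $\mathcal C=\mathcal C(m,\rho,a_1,a_2)$, $a=a_1+a_2$, and $b=a/\rho$. For all parameters,
$$m\ln(1+\rho)-\ln\Big(1+\frac{m\rho}{1+a}\Big)\le\mathcal C\le m\ln(1+\rho). \tag{5}$$
There is an absolute constant $c$ such that, for all $m\ge1$, $b\ge1$, and $\rho\ge12$,
$$\big|\mathcal C-m\ln(1+\rho)+\Delta(m,b)\big|\le c/\sqrt\rho. \tag{6}$$
Moreover,
$$\tfrac12\ln\Big(1+\frac{m-1}b\Big)\le\Delta(m,b)\le\tfrac12\ln\Big(1+\frac mb\Big). \tag{7}$$

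*Proof:* See Appendix C-C. ∎

The effective number of pilots is $b=B_U$ in the UL and $b=B_D+B_U\kappa_{\rm r}^{\rm UE}/\kappa_{\rm t}^{\rm UE}$ in the DL. The upper bound of [1] is the right-hand side of (5). For good UE hardware, it overestimates the limit by about $\Delta$ per period, which is logarithmic in $m$.

## IV. Reducing Transmit Power and Hardware Quality

Since Theorem 2 involves only $\alpha$ and $\beta$, power and hardware quality can be reduced at the same time.

**Corollary 2.** Let the UE and BS powers be proportional to $N^{-t_{\rm UE}}$ and $N^{-t_{\rm BS}}$, with bounded noise and background interference before normalization. Let $\kappa_{\rm t}^{\rm BS}\propto N^{\tau_{\rm t}}$ and $\kappa_{\rm r}^{\rm BS}\propto N^{\tau_{\rm r}}$, where all four exponents are non-negative. Assume either (B), or that $\tau_{\rm r}\ge t_{\rm UE}$ and $\gamma_l=0$ for $l\ge1$. Then the UL ceiling is attained if
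$$\max(t_{\rm UE},\tau_{\rm r})<\tfrac12 ,$$
and the DL ceiling is attained if, in addition,
$$\max(t_{\rm UE},\tau_{\rm r})+\max(t_{\rm BS},\tau_{\rm t})<1 .$$

*Proof:* We have $\alpha=O(N^{\max(t_{\rm UE},\tau_{\rm r})})$ and $\beta=O(N^{\max(t_{\rm BS},\tau_{\rm t})})$. In the second case $\alpha=O(\kappa_{\rm r}^{\rm BS})$, so (A) holds as in Corollary 1. ∎

These ranges contain those of [1, Theorem 5 and Corollary 7]. The UL rate guaranteed there is $\ln(1+1/(2\kappa+\kappa^2))$ per data symbol, with $\kappa=\kappa_{\rm t}^{\rm UE}$. For small $\kappa$, this is one bit per symbol below the upper bound. Corollary 2 shows that the scaling causes no asymptotic loss.

As an example, take $m_U=100$, $B_U=1$, and $\kappa=0.05^2$. The results of [1] place the limit between $764.9$ and $864.7$ bits per period. By (5), it exceeds $858.0$ bits.

## V. Extensions to Multi-Cell Scenarios

### A. Capacity Regions of a Network

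Consider finitely many BSs, each with $N$ antennas, and $K+1$ UEs, each served by one BS. The hardware and noise parameters are the same in all cells. The channels are independent and have covariance matrices of bounded spectral norm. The pilots are assigned arbitrarily and may all be identical.

Every distortion is now driven by the total power. Each BS receives (1) with all $\gamma_l=1$, and every UE distorts its own signal. Each UE receives (3), where the channel, $\mathbf s_t$, and $\mathbf W_t$ are stacked over all BSs. Each BS has its own power constraint. We write $U_k$ and $\mathbf y_k$ for the DL data and received signal of UE $k$.

**Theorem 4.** Suppose that $\alpha=o(\sqrt N)$ and $\alpha\beta=o(N)$. Suppose also that every UE satisfies (A) or (B) at its serving BS, with all other UEs as co-users. Then the UL and DL capacity regions converge to $[0,\bar C^{\rm UL}]^{K+1}$ and $[0,\bar C^{\rm DL}]^{K+1}$, in the following sense.

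1. Even if all BSs cooperate, the cut-set bounds of each UE $k$ satisfy
$$\mathcal I\big(\mathbf d_k;\text{all BS signals}\,|\,\mathbf d_l,\ l\ne k\big)\le T\bar C^{\rm UL},\qquad \mathcal I(U_0,\dots,U_K;\mathbf y_k)\le T\bar C^{\rm DL}.$$
2. All UEs approach the ceilings simultaneously, with independent inputs, single-user decoding, and no BS cooperation.

*Proof:* See Appendix C-D. ∎

Suppose the parameters are fixed, $\kappa_{\rm r}^{\rm BS}>0$, and each covariance matrix has a constant diagonal given by a fixed positive path loss. Then (A) only requires that the path loss of each UE to its serving BS differ from those of the other UEs to that BS. Thus a single pilot symbol can be shared by the whole network, even under uncorrelated fading.

### B. Users That Cannot Be Separated

For proportional covariance matrices, we can find the UL limit also when (A) and (B) fail.

**Theorem 5.** In the model of Section II, let $\mathbf R_l=\chi_l\mathbf R_0$ with fixed $\chi_l>0$, and let the co-user signals be mutually independent. Fix $\kappa_{\rm r}^{\rm BS}$ and let $\|\boldsymbol\Sigma\|_2=O(1)$. Put $\mathcal T=\{0,\dots,K\}$ if $\kappa_{\rm r}^{\rm BS}=0$, and $\mathcal T=\{l:\gamma_l\chi_l=1\}$ otherwise. Then
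$$C^{\rm UL}\le\frac1T\sup\mathcal I\Big(\mathbf d;\sum_{l\in\mathcal T}\chi_l\mathbf x_l\mathbf x_l^H\Big)$$
for every $N$, with equality in the limit $N\to\infty$.

**Corollary 3.** Let $B_U=1$, $\phi=1$, $K\ge m_U+1$, and $\mathbf R_l=\mathbf R_0$. Let $\mathbf x_l=(1,\mathbf d_l)$ for $l\geq1$, with independent $\mathbf d_l\sim\mathcal{CN}(\mathbf 0,\mathbf I)$. If $\kappa_{\rm r}^{\rm BS}=0$, or if all $\gamma_l=1$, then $C^{\rm UL}$ is bounded uniformly in $N$ and $\kappa_{\rm t}^{\rm UE}\le1$.

*Proof of both statements:* See Appendix C-E. ∎

By (5), $\bar C^{\rm UL}\to\infty$ as $\kappa_{\rm t}^{\rm UE}\to0$. Hence the assumption $\kappa_{\rm r}^{\rm BS}>0$ cannot be removed from Corollary 1, and the separation condition cannot be removed from (A). In the model of [1], an imperfect BS receiver can have a strictly larger limiting capacity than an ideal one.

## VI. Conclusion

We have determined the large-array limits of the UL and DL capacities under additive hardware distortion. They depend only on the UE hardware and the frame structure. In the model of [1], they are unaffected by pilot contamination whenever the BS receiver is imperfect.

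The ceilings are finite-dimensional capacities that we evaluate within (5)–(7), but not in closed form. The results assume a fixed number of users and exact knowledge of the statistics, including the distortion model (2). We give no convergence rate, and the discontinuity at $\kappa_{\rm r}^{\rm BS}=0$ implies that convergence under (A) can be slow when this level is small. We have not shown that the scaling conditions are necessary, nor found the DL limit for inseparable users.

## Appendix A: Known Results

**(F1) Lower semicontinuity [15].** If $(U,Y_N)\to(U,Y)$ in distribution, then $\liminf\mathcal I(U;Y_N)\ge\mathcal I(U;Y)$. The same holds if the law of the first variable also varies.

**(F2) Gaussian Poincaré inequality [16].** If $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf C)$ and $f$ is locally Lipschitz and square integrable, then $\operatorname{Var}f(\mathbf g)\le\|\mathbf C\|_2\,\mathbb E\|\nabla f(\mathbf g)\|^2$. The gradient is taken with respect to the real and imaginary parts.

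**(F3) Entropy power inequality [17].** For independent vectors in $\mathbb C^m$ with densities and finite entropies, $e^{\mathsf h(\mathbf X+\mathbf w)/m}\ge e^{\mathsf h(\mathbf X)/m}+e^{\mathsf h(\mathbf w)/m}$.

**(F4) A Gaussian integral.** Let $h\sim\mathcal{CN}(0,r)$, $s\ge0$, $x\in\mathbb C$, and $g=r/(1+sr)$. Completing the square gives
$$\mathbb E\,e^{2\mathrm j\operatorname{Re}(hx)-s|h|^2}=\frac{e^{-g|x|^2}}{1+sr}.$$
Inserting a factor $h$ in the expectation multiplies the result by $\mathrm jgx^*$.

## Appendix B: Application-Related Lemmas

In Definition 1, the law of $\theta-\arg V_1$ given $V_1$ has density $\pi_{|V_1|}$, where $\pi_\lambda(\varphi)\propto e^{2\sqrt{a_1}\lambda\cos\varphi}$. For any phase density $\pi$, let $\mathcal I_\pi(\mu)$ denote $\mathcal I(\mathbf X;V_2,\mathbf Y)$ when $\theta\sim\pi$ and $\mathbf X\sim\mu$ are independent. Let $C_\pi$ be its supremum subject to $\mathbb E|X_t|^2\le\rho$.

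**Lemma 1.** We have $\mathcal C=\mathbb E\,C_{\pi_{|V_1|}}$. For every $\epsilon>0$, there are a partition of $[0,\infty)$ into intervals $J_1,\dots,J_L$ and zero-mean laws $\mu_1,\dots,\mu_L$ with $\mathbb E|X_t|^2=\rho$ that have the following property. If $k$ is defined by $|V_1|\in J_k$, and $\mathbf X$ is drawn from $\mu_k$, then
$$\mathcal I(\mathbf X;\mathbf Y'|k)\ge\mathcal C-\epsilon,\qquad\text{where }\mathbf Y'=e^{-\mathrm j\arg V_1}(V_2,\mathbf Y).$$

*Proof:* Conditioning on $V_1$ gives $\mathcal C\le\mathbb E\,C_{\pi_{|V_1|}}$. Revealing $\theta$ gives $C_\pi\le m\ln(1+\rho)$ for every $\pi$.

Mutual information is convex in the channel. Hence $\pi'\ge(1-\delta)\pi$ implies
$$\mathcal I_{\pi'}(\mu)\le\mathcal I_\pi(\mu)+\delta m\ln(1+\rho).$$
We also have $\pi_{\lambda'}\ge e^{-4\sqrt{a_1}|\lambda-\lambda'|}\pi_\lambda$.

Choose all the intervals short, except for a last one of small probability. Let $\bar\pi_k$ be the average of $\pi_{|V_1|}$ over $|V_1|\in J_k$. By the two inequalities above, $C_{\bar\pi_k}$ is uniformly close to $C_{\pi_\lambda}$ for $\lambda$ in a short interval $J_k$. Choosing $\mu_k$ nearly optimal for $\bar\pi_k$ therefore makes $\mathcal I(\mathbf X;\mathbf Y'|k)$ arbitrarily close to $\mathbb E\,C_{\pi_{|V_1|}}$. Since $\mathbf X$ and $V_1$ are independent given $k$, this mutual information is also at most $\mathcal C$. This proves the identity and the inequality.

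Adding a distant mass point of vanishing probability makes the power constraints tight, with vanishing loss by (F1). Symmetrizing under $\mathbf X\mapsto-\mathbf X$ makes the mean zero and, by concavity, does not reduce the mutual information. ∎

**Lemma 2.** Suppose that $\alpha=o(\sqrt N)$ and that (A) or (B) holds. Let $G_N>0$ satisfy $\alpha G_N^2=o(N)$. Every subsequence of $N$ has a further subsequence along which the following exist:

1. a function of $\mathbf Z$ that converges to $\mathbf x_0\mathbf x_0^H$;
2. functions $\hat\Lambda$ and $\mathbf v$ of $\mathbf Z_p$ such that $\hat\Lambda\to|\xi|$, $\|\mathbf v\|\le1$, and, for every $l$,
$$\frac{\mathbf h_l^T\mathbf v}{G_N}\to\mathbb 1\{l=0\}\,e^{-\mathrm j\arg\xi},\qquad\sum_i|h_{li}|^2|v_i|^2=O_P(1).$$

*Proof:* The law of $(\mathbf x_0,\dots,\mathbf x_K)$ does not depend on $N$, so it suffices to prove convergence conditionally on these vectors. Constants may depend on them, and we may assume $\xi\neq0$. Write $\kappa=\kappa_{\rm r}^{\rm BS}$.

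For a unit vector $\mathbf e$, put $\xi_l=\mathbf e^H\mathbf x_l$ and $\boldsymbol\zeta=\sum_te_t^*\mathbf z_t$. Then
$$\zeta_i=\sum_l\xi_lh_{li}+\sqrt{\kappa P_i}\,w_i+\nu_i,\qquad\mathbf w\sim\mathcal{CN}(\mathbf 0,\mathbf I),\quad\boldsymbol\nu\sim\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma).$$
We apply (F2) to the Gaussian vector $(\mathbf h_0,\dots,\mathbf h_K,\mathbf w,\boldsymbol\nu/\sqrt\alpha)$, whose covariance matrix has bounded norm. The variable $\zeta_i$ depends only on the coordinates with index $i$. Since $\sqrt{P_i}$ is 1-Lipschitz in the channels,
$$\|\nabla\zeta_i\|^2\le L_i:=c\,(\alpha+\kappa P_i+\kappa|w_i|^2),\qquad\mathbb EL_i^2=O(\alpha^2). \tag{8}$$

In each case we will construct the estimates in the statement, together with a function $\tilde{\mathbf v}$ of $\mathbf Z_p$ such that
$$\mathbf h_l^T\tilde{\mathbf v}\to\mathbb 1\{l=0\}\xi^*,\qquad\|\tilde{\mathbf v}\|^2+\sum_i|h_{li}|^2|\tilde v_i|^2=o_P(G_N^{-2}). \tag{9}$$
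We then take $\mathbf v=G_N\tilde{\mathbf v}/\hat\Lambda$, replaced by zero if it is undefined or has norm greater than one.

*Case (A).* The vectors $(r_{0i},\dots,r_{Ki})$ of the antennas in (A) lie in a compact set. Their empirical measures, normalized by $N$, converge weakly along a subsequence to a non-zero measure. Let $(r_0,\dots,r_K)$ be a point in its support. Then $r_0>0$ and $\gamma_lr_l\ne r_0$ for $l\ge1$.

Choose $M=o(N)$ with $\kappa^2+\kappa G_N^2=o(M)$. Let $\mathcal A$ consist of the $M$ antennas whose vectors are closest to this point. Each neighborhood of the point eventually contains a positive fraction of all antennas. Hence $r_{li}\to r_l$ uniformly in $i\in\mathcal A$.

Define
$$g_l(s)=\frac{r_l}{1+s\gamma_lr_l},$$
and define $g_{li}(s)$ in the same way from $r_{li}$. Only $g_0$ has a pole at $s=-1/r_0$, so $g_0$ is not a linear combination of $g_1,\dots,g_K$ on $(0,\infty)$. Equivalently, there are finitely many $s_q>0$ and $c_q\in\mathbb R$ with
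$$\sum_qc_qg_l(s_q)=\mathbb 1\{l=0\}. \tag{10}$$

For fixed $s>0$, the BS can compute
$$f_i(s)=e^{s\Sigma_{ii}/\kappa}\prod_l(1+s\gamma_lr_{li})\cdot\exp\big(2\mathrm j\sqrt{s/\kappa}\,\operatorname{Re}\zeta_i\big).$$
These variables are uniformly bounded, because $\alpha=O(\kappa)$. Averaging the last factor over $w_i$ and $\nu_i$ produces $e^{-sP_i-s\Sigma_{ii}/\kappa}$. Applying (F4) to each $h_{li}$ then gives
$$\mathbb Ef_i(s)=\exp\Big(-\frac s\kappa\sum_lg_{li}(s)|\xi_l|^2\Big),\qquad\mathbb E\{h_{li}f_i(s)\}=\mathrm j\sqrt{s/\kappa}\;g_{li}(s)\,\xi_l^*\,\mathbb Ef_i(s). \tag{11}$$

Let
$$F(s)=\frac1M\sum_{i\in\mathcal A}f_i(s),\qquad F_l(s)=\frac1M\sum_{i\in\mathcal A}h_{li}f_i(s).$$
By (8), each summand has a gradient of bounded mean square, and different summands involve different coordinates. By (F2), both averages have variance $O(1/M)$. Moreover, $\mathbb EF(s)$ is bounded away from zero, since $\kappa$ is. As $\kappa=o(\sqrt M)$, (11) yields
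$$-\frac\kappa s\ln|F(s)|\to\sum_lg_l(s)|\xi_l|^2,\qquad\frac{\sqrt\kappa\,F_l(s)}{\mathrm j\sqrt s\,F(s)}\to g_l(s)\xi_l^* . \tag{12}$$

By (10), a linear combination of the first statistics in (12) converges to $|\mathbf e^H\mathbf x_0|^2$. Polarization over finitely many vectors $\mathbf e$ recovers $\mathbf x_0\mathbf x_0^H$. The choice $\mathbf e=\mathbf u$ uses only the pilots and gives $\hat\Lambda$. With this choice, set
$$\tilde v_i=\frac1M\sum_qc_q\frac{\sqrt\kappa\,f_i(s_q)}{\mathrm j\sqrt{s_q}\,F(s_q)}\quad\text{for } i\in\mathcal A,$$
and $\tilde v_i=0$ otherwise. The first part of (9) follows from (10) and (12). Since $\max_i|\tilde v_i|=O_P(\sqrt\kappa/M)$, the sum in the second part is $O_P(\kappa/M)=o_P(G_N^{-2})$.

*Case (B).* First let $\mathbf A$ be any Hermitian matrix with $\|\mathbf A\|_F^2=O(N)$ and rows $\mathbf a_i$. The numbers $\omega_l=\operatorname{tr}(\mathbf A\mathbf R_l)/N$ are bounded by the Cauchy–Schwarz inequality.

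The variable $(\mathbf A\boldsymbol\zeta)_i$ is the sum of two terms. One is Gaussian with variance at most $c\alpha\|\mathbf a_i\|^2$. The other is conditionally Gaussian with variance $\kappa\sum_k|A_{ik}|^2P_k$. Minkowski's inequality therefore gives
$$\mathbb E|(\mathbf A\boldsymbol\zeta)_i|^4\le c\alpha^2\|\mathbf a_i\|^4. \tag{13}$$
By (F2), (8), (13), and the Cauchy–Schwarz inequality,
$$\operatorname{Var}(\boldsymbol\zeta^H\mathbf A\boldsymbol\zeta)\le c\sum_i\mathbb E\{L_i|(\mathbf A\boldsymbol\zeta)_i|^2\}=O(\alpha^2N),$$
$$\operatorname{Var}(\mathbf h_l^H\mathbf A\boldsymbol\zeta)\le c\sum_i\mathbb E\{|(\mathbf A\boldsymbol\zeta)_i|^2+L_i|(\mathbf A\mathbf h_l)_i|^2\}=O(\alpha N).$$
The mean of $\mathbf h_l^H\mathbf A\boldsymbol\zeta$ is $N\omega_l\xi_l$. The mean of $\boldsymbol\zeta^H\mathbf A\boldsymbol\zeta$ is $N\sum_l\omega_l|\xi_l|^2$ plus the known constant $\operatorname{tr}(\mathbf A\boldsymbol\Sigma)+\kappa\sum_iA_{ii}\mathbb EP_i$. Subtracting this constant and polarizing gives a function $\hat{\mathbf Q}$ of $\mathbf Z$ with
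$$\hat{\mathbf Q}-\sum_l\omega_l\mathbf x_l\mathbf x_l^H\to\mathbf 0. \tag{14}$$

Now let $\mathbf E$ be the component of $\mathbf R_0$ orthogonal to $\{\mathbf R_l:l\in\mathcal U_\parallel\}$, and take $\mathbf A=N\mathbf E/\|\mathbf E\|_F^2$. By (B), $\|\mathbf A\|_F^2=O(N)$. Also $\omega_0=1$, and $\omega_l\,\mathbf u^H\mathbf x_l=0$ for all $l\ge1$. Thus $\hat{\mathbf Q}\mathbf u\to\xi^*\mathbf x_0$, and
$$\frac{(\hat{\mathbf Q}\mathbf u)(\hat{\mathbf Q}\mathbf u)^H}{\mathbf u^H\hat{\mathbf Q}\mathbf u}\to\mathbf x_0\mathbf x_0^H .$$

For $\mathbf e=\mathbf u$, the centered quadratic form gives $\hat\Lambda$, and we set $\tilde{\mathbf v}=(\mathbf A\boldsymbol\zeta)^*/N$. The mean and variance of $\mathbf h_l^H\mathbf A\boldsymbol\zeta$ give the first part of (9). By (13), the sum in the second part is $O_P(\alpha/N)=o_P(G_N^{-2})$. ∎

**Lemma 3.** In Definition 1, let $V=(V_1,V_2)$ and $a=a_1+a_2\ge1$. For an absolute constant $c$ and every admissible input,
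$$\Big|\mathcal I(\theta;\mathbf Y|\mathbf X,V)-\tfrac12\mathbb E\ln\big(1+\|\mathbf X\|^2/a\big)\Big|\le c/\sqrt a .$$

*Proof:* Given $(\mathbf X,V,\mathbf Y)$, the phase has a density proportional to $\exp(2\operatorname{Re}(e^{-\mathrm j\theta}S))$, where
$$S=\sqrt{a_1}V_1+\sqrt{a_2}V_2+\mathbf X^H\mathbf Y .$$
Let $H(|S|)$ be the entropy of this density. The function $H$ is continuous, and Laplace's method gives $H(x)=\frac12\ln(\pi e/x)+O(1/x)$ as $x\to\infty$. Hence
$$\Big|H(x)-\tfrac12\ln\frac{\pi e}{1+x}\Big|\le\frac c{1+x}\qquad\text{for all }x\ge0.$$

Put $s=a+\|\mathbf X\|^2$. The Cauchy–Schwarz inequality gives $|S-se^{\mathrm j\theta}|\le\sqrt s\,\Xi$, where $\Xi^2=|w_1|^2+|w_2|^2+|w_3|^2$. Here $w_3$ is the component of $\mathbf w$ along $\mathbf X$, so $\mathbb E\,\Xi^2=3$.

If $\Xi\le\sqrt s/2$, then $|S|\geq s/2$, and
$$\big|H(|S|)-\tfrac12\ln(\pi e/s)\big|\le c(1+\Xi)/\sqrt s .$$
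Otherwise $1\le s<4\Xi^2$ and $|S|<6\Xi^2$. The same difference is then at most $c(1+\Xi)\le2c\,\Xi(1+\Xi)/\sqrt s$. Taking expectations,
$$\mathsf h(\theta|\mathbf X,V,\mathbf Y)=\tfrac12\mathbb E\ln(\pi e/s)+O(a^{-1/2}).$$
The same formula with $\mathbf X=\mathbf 0$ evaluates $\mathsf h(\theta|V)$, which equals $\mathsf h(\theta|\mathbf X,V)$. Subtracting proves the lemma. ∎

## Appendix C: Collection of Proofs

### A. Proof of Theorem 1

Write $\mathbf h_0=e^{\mathrm j\theta}\tilde{\mathbf h}$, where $\theta$ is uniform and independent of $\tilde{\mathbf h}\sim\mathcal{CN}(\mathbf 0,\mathbf R_0)$. None of the distortion variances depends on $\theta$.

*Uplink.* By (1), $\mathbf d\to e^{\mathrm j\theta}\mathbf x_0\to\mathbf Z$ is a Markov chain. The vector $e^{\mathrm j\theta}\mathbf x_0/\sqrt{\kappa_{\rm t}^{\rm UE}}$ consists of three parts:

- its component along $\mathbf u$, which is $V_2$ with $a_2=B_U/\kappa_{\rm t}^{\rm UE}$;
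- its data part, which is $\mathbf Y$ with $\mathbf X=\mathbf d/\sqrt{\kappa_{\rm t}^{\rm UE}}$;
- the remaining pilot components, which are independent noise.

Therefore
$$TC^{\rm UL}\le\sup\mathcal I(\mathbf d;e^{\mathrm j\theta}\mathbf x_0)=T\bar C^{\rm UL}. \tag{15}$$

*Downlink.* Let $V_1=e^{\mathrm j\theta}\xi/\sqrt{\kappa_{\rm t}^{\rm UE}}$. Let $\Omega$ collect:

- $\tilde{\mathbf h}$ and the pilot components of $e^{\mathrm j\theta}\mathbf x_0$ orthogonal to $\mathbf u$;
- the channels and signals of the co-users;
- the UL noise, the normalized UL distortion at the BS, the $n_t$, and the normalized terms $\mathbf h_0^T\boldsymbol\eta_t'$.

Then $\Omega$, $(\theta,V_1)$, and $U$ are independent, and $\mathbf Z_p$ is a function of $(\Omega,V_1)$.

Reveal $(\Omega,V_1)$ to the UE. It can subtract $n_t$ and the BS distortion, and divide by the standard deviation of $\eta_t''$. This leaves $e^{\mathrm j\theta}X_t$ in standard Gaussian noise, where
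$$X_t=\frac{\tilde{\mathbf h}^T\mathbf s_t}{\big(\kappa_{\rm r}^{\rm UE}\,\tilde{\mathbf h}^T\mathbf W_t\tilde{\mathbf h}^*\big)^{1/2}},\qquad\mathbb E\{|X_t|^2|\Omega,V_1\}\le\frac1{\kappa_{\rm r}^{\rm UE}}.$$
If the denominator vanishes, so does the signal, and we put $X_t=0$.

Given $(\Omega,V_1)$, the data symbols $X_t$ are independent of $\theta$. The pilot symbols are known and have total energy at most $B_D/\kappa_{\rm r}^{\rm UE}$, so their outputs can be simulated from $V_2$. By Lemma 1,
$$\mathcal I(U;\mathbf y)\le\mathcal I(U;\mathbf y|\Omega,V_1)\le\mathbb E\,C_{\pi_{|V_1|}}=T\bar C^{\rm DL}.\qquad∎$$

### B. Proof of Theorem 2

By Theorem 1, only lower bounds are needed. It suffices to prove them along the subsequences of Lemma 2.

*Uplink.* Fix the law of $\mathbf d$. Lemma 2 and (F1) give
$$\liminf\mathcal I(\mathbf d;\mathbf Z)\ge\mathcal I(\mathbf d;\mathbf x_0\mathbf x_0^H).$$
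The matrix $\mathbf x_0\mathbf x_0^H$ determines $\mathbf x_0$ up to a phase, so the right-hand side equals $\mathcal I(\mathbf d;e^{\mathrm j\theta}\mathbf x_0)$. Taking the supremum and using (15) proves the claim.

*Downlink.* Since $\alpha\beta=o(N)$, we can choose $G_N$ with $\beta=o(G_N^2)$ and $\alpha G_N^2=o(N)$. Take $J_k$ and $\mu_k$ from Lemma 1, and let $U=(\mathbf X^{(1)},\dots,\mathbf X^{(L)})$ have independent components with laws $\mu_1,\dots,\mu_L$.

Define $k$ and $\hat k$ by
$$|\xi|/\sqrt{\kappa_{\rm t}^{\rm UE}}\in J_k,\qquad\hat\Lambda/\sqrt{\kappa_{\rm t}^{\rm UE}}\in J_{\hat k}.$$
Since $|\xi|$ has a density, $\Pr(\hat k\ne k)\to0$. For fixed $\delta\in(0,1)$, the BS sends
$$\mathbf s_t=\delta^{\hat k}\mathbf v\quad\text{in pilot slots},\qquad\mathbf s_t=\delta^{\hat k}\sqrt{\kappa_{\rm r}^{\rm UE}}\,X^{(\hat k)}_t\,\mathbf v\quad\text{in data slots}.$$
Then $\mathbf W_t=\delta^{2\hat k}\mathbf v\mathbf v^H$ in all slots, and the power constraint holds.

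By Lemma 2, the BS distortion and $n_t$ in (3) are $O_P(\sqrt\beta)=o_P(G_N)$. The UE distortion is $\delta^{\hat k}\sqrt{\kappa_{\rm r}^{\rm UE}}\,|\mathbf h_0^T\mathbf v|$ times an independent standard Gaussian variable.

The UE divides $\mathbf y$ by $G_N\sqrt{\kappa_{\rm r}^{\rm UE}}$ and replaces the pilot outputs by their sum divided by $\sqrt{B_D}$. If $B_D=0$, then $V_2$ is pure noise and is omitted. Jointly with $U$, the result converges in distribution to $\delta^k\mathbf Y'$, with $\mathbf Y'$ as in Lemma 1. Here we used that $\theta-\arg V_1=-\arg\xi$ for the variable $V_1$ of Appendix C-A. By (F1),
$$\liminf TC^{\rm DL}\ge\mathcal I(U;\delta^k\mathbf Y').$$

As $\delta\to0$, we have $\ln\|\delta^k\mathbf Y'\|/\ln\delta\to k$ almost surely. By rounding, the UE recovers $(k,\mathbf Y')$ with probability tending to one. A second application of (F1) gives
$$\liminf TC^{\rm DL}\ge\mathcal I(U;k,\mathbf Y')=\mathcal I(\mathbf X^{(k)};\mathbf Y'|k)\ge T\bar C^{\rm DL}-\epsilon.\qquad∎$$

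### C. Proof of Theorem 3

Since $\mathbf X$ and $V_2$ are independent given $V_1$, the chain rule gives
$$\mathcal I(\mathbf X;V_2,\mathbf Y|V_1)=\mathsf h(\mathbf Y|V)-m\ln(\pi e)-\mathcal I(\theta;\mathbf Y|\mathbf X,V). \tag{16}$$
The upper bound in (5) follows from the maximum entropy property of the Gaussian law.

For the lower bound, take $\mathbf X\sim\mathcal{CN}(\mathbf 0,\rho\mathbf I)$ independent of $V$. The first two terms of (16) then equal $m\ln(1+\rho)$. The last term is at most $\mathbb E\ln(1+\|\mathbf X\|^2\operatorname{Var}(e^{\mathrm j\theta}|V))$. Linear estimation shows that $\mathbb E\operatorname{Var}(e^{\mathrm j\theta}|V)\le1/(1+a)$, so Jensen's inequality completes (5).

*The constant $\Delta$.* Let $\psi(x)=\frac12\ln(1+x/b)$. For a vector $\mathbf X_0\in\mathbb C^m$ with $\mathbb E\|\mathbf X_0\|^2\le m$, put $D(\mathbf X_0)=m\ln(\pi e)-\mathsf h(\mathbf X_0)\ge0$. Compare its law with the density proportional to $\exp(-\lambda\|\mathbf x\|^2-\psi(\|\mathbf x\|^2))$. Non-negativity of relative entropy gives
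$$D(\mathbf X_0)+\mathbb E\psi(\|\mathbf X_0\|^2)\ge\Delta. \tag{17}$$
Equality holds when $\mathbf X_0$ has this density and $\lambda$ is chosen so that $\mathbb E\|\mathbf X_0\|^2=m$. A Gaussian $\mathbf X_0$ in (17) and Jensen's inequality give $\Delta\le\psi(m)$.

Let $\Gamma$ be the squared norm of a standard complex Gaussian $m$-vector. Integration by parts gives $\mathbb E\{\Gamma f(\Gamma)\}=m\mathbb Ef(\Gamma)+\mathbb E\{\Gamma f'(\Gamma)\}$. With $f(x)=1/(b+x)$, this implies $\mathbb Ef(\Gamma)\le1/(b+m-1)$. Repeating the comparison above with $\lambda=1$ and $2\psi$ in place of $\psi$, we obtain
$$D(\mathbf X_0)+2\mathbb E\psi(\|\mathbf X_0\|^2)\ge-\ln\mathbb E\frac b{b+\Gamma}\ge2\psi(m-1). \tag{18}$$
Applied to the minimizer in (17), this proves $\Delta\ge\psi(m-1)$, and hence (7).

*Lower bound in (6).* Take $\mathbf X=\sqrt\rho\,\mathbf X_0$, where $\mathbf X_0$ is this isotropic minimizer and is independent of $V$. By circular symmetry, $\mathsf h(\mathbf Y|V)=\mathsf h(\mathbf X+\mathbf w)$. By (F3),
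$$\mathsf h(\mathbf Y|V)-m\ln(\pi e)\ge m\ln\big(1+\rho e^{-D(\mathbf X_0)/m}\big)\ge m\ln(1+\rho)-D(\mathbf X_0).$$
Now use (16), Lemma 3, and $a\ge\rho$.

*Upper bound in (6).* For an arbitrary input, put $\tilde{\mathbf Y}=\mathbf Y/\sqrt{1+\rho}$ and $D=D(\tilde{\mathbf Y})$. By Lemma 3, (16) is at most
$$m\ln(1+\rho)-D-\mathbb E\psi(\|\mathbf X\|^2/\rho)+c/\sqrt\rho .$$
It is therefore enough to prove
$$D+\mathbb E\psi(\|\mathbf X\|^2/\rho)\ge\Delta-16/\rho. \tag{19}$$

Let $p_0=\Pr(\|\mathbf X\|^2\le m\rho/8)$. Conditional Jensen's inequality and the concavity of $\psi$ give
$$\mathbb E\psi(\|\tilde{\mathbf Y}\|^2)-\mathbb E\psi(\|\mathbf X\|^2/\rho)\le\mathbb E\frac m{2(a+\|\mathbf X\|^2)}\le\frac4\rho+\frac{p_0m}{2\rho}. \tag{20}$$
On the event defining $p_0$, we have $\mathbb E\{\|\tilde{\mathbf Y}\|^2|\mathbf X\}\le m/4$. By Markov's inequality, $\Pr(\|\tilde{\mathbf Y}\|^2\le m/2)\ge p_0/2$. Chernoff's bound gives $\Pr(\Gamma\le m/2)\le e^{-m/6}$.

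The number $D$ is at least the relative entropy of $\tilde{\mathbf Y}$ with respect to $\mathcal{CN}(\mathbf 0,\mathbf I)$. Data processing thus gives $D\ge p_0m/12-\ln2$. For $\rho\geq12$, the right-hand side of (20) is consequently at most
$$\frac{10+6D}\rho\le\frac{16}\rho+\frac{(D-1)^+}2 .$$

Finally, $\Delta-\psi(m-1)\le\psi(m)-\psi(m-1)\le\frac12$ for $b\ge1$. Hence (17) and (18) imply
$$D+\mathbb E\psi(\|\tilde{\mathbf Y}\|^2)\ge\max\{\Delta,\ D/2+\psi(m-1)\}\ge\Delta+(D-1)^+/2 .$$
Combining this with (20) proves (19). ∎

### D. Proof of Theorem 4

For part 1, merge all BSs into one array. The stacked channel of UE $k$ is invariant under a common phase rotation, so Appendix C-A applies. In the UL, we condition on the other users' data. In the DL, we take $U=(U_0,\dots,U_K)$.

For part 2 in the UL, let all UEs use independent, nearly optimal inputs from (15). Each UE then sees co-users with fixed signal laws, so Appendix C-B applies to all of them.

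In the DL, pass to a subsequence on which Lemma 2 holds for every UE, with a common $G_N$. Each BS sends the sum of the signals constructed in Appendix C-B for its own UEs, divided by $K+1$. This satisfies its power constraint.

By Lemma 2, the beamformer of one UE has gain $o_P(G_N)$ at every other UE. It therefore contributes $o_P(G_N)$ to that UE's received signal, and $o_P(G_N^2)$ to the variance of that UE's receiver distortion. The total BS distortion is $O_P(\sqrt\beta)$ at every UE, again by Lemma 2. After rescaling, each received signal has the same limit as in Appendix C-B, and the rest of that proof is unchanged. ∎

### E. Proofs of Theorem 5 and Corollary 3

Write $\mathbf h_l=\sqrt{\chi_l}\,\mathbf g_l$, where the $\mathbf g_l$ are independent with law $\mathcal{CN}(\mathbf 0,\mathbf R_0)$. Right multiplication of the matrix $[\mathbf g_l]_{l\in\mathcal T}$ by a unitary matrix preserves its law. It also preserves every distortion variance $\kappa_{\rm r}^{\rm BS}P_i$, by the definition of $\mathcal T$.

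Two matrices $[\sqrt{\chi_l}\,\mathbf x_l]_{l\in\mathcal T}$ with the same value of $\mathbf Q=\sum_{l\in\mathcal T}\chi_l\mathbf x_l\mathbf x_l^H$ differ by a right unitary factor. The signals of the other users are independent of these. Hence $\mathbf d\to\mathbf Q\to\mathbf Z$ is a Markov chain, which proves the upper bound.

For the limit, it suffices by (F1) to estimate $\mathbf Q$ consistently. If $\kappa_{\rm r}^{\rm BS}=0$, use (14) with $\mathbf A=N\mathbf I/\operatorname{tr}\mathbf R_0$, for which $\omega_l=\chi_l$. If $\kappa_{\rm r}^{\rm BS}>0$, use case (A) of Lemma 2 on the antennas with $r_{0i}\ge\epsilon$. Then $g_l=\chi_lg_0$ for $l\in\mathcal T$, and no other $g_l$ has the pole of $g_0$. We can therefore replace the right-hand side of (10) by $\chi_l\mathbb 1\{l\in\mathcal T\}$, and (12) recovers $\mathbf Q$. This proves Theorem 5.

In Corollary 3, $\mathcal T$ contains all users. Write $\mathbf x_0=(x_p,\mathbf x')$ and $\mathbf f=\sum_{l\ge1}\mathbf d_l$. The matrix $\mathbf Q$ is a function of $x_p$ and
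$$\mathbf Q'=\Big(x_p^*\mathbf x'+\mathbf f,\ \ \mathbf x'\mathbf x'^H+\sum_{l\ge1}\mathbf d_l\mathbf d_l^H\Big).$$
Since $x_p$ is independent of $\mathbf d$,
$$\mathcal I(\mathbf d;\mathbf Q)\le\mathcal I(\mathbf x';\mathbf Q'|x_p)\le\mathsf h(\mathbf Q')-\mathsf h\Big(\mathbf f,\sum_{l\ge1}\mathbf d_l\mathbf d_l^H\Big).$$

For $\kappa_{\rm t}^{\rm UE}\le1$, all real coordinates of $\mathbf Q'$ have uniformly bounded first absolute moments. Hence $\mathsf h(\mathbf Q')$ is uniformly bounded above. The matrix $\sum_{l\geq1}\mathbf d_l\mathbf d_l^H-\mathbf f\mathbf f^H/K$ is independent of the Gaussian vector $\mathbf f$ and is Wishart with $K-1\ge m_U$ degrees of freedom. The last entropy is therefore a finite constant. ∎
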